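\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ps}{\mathcal{P}_{\mathrm{s}}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

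\title[Complex structures and positive Hochschild cocycles]{Complex structures and positive Hochschild cocycles in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the complex structures on a closed oriented manifold of any even dimension by positive Hochschild cocycles, extending Connes' description for surfaces. Extremality is not enough: every such manifold, including the $4$-sphere, has smooth extremal positive cocycles in its fundamental class. The missing condition is strict positivity on the cohomology of small open sets. The strictly positive cocycles in the fundamental class form a convex set, and its smooth extreme points are exactly the integrable complex structures. They are also the strictly positive solutions of a higher-dimensional form of Connes' variational problem. In complex dimension at least two we prove, moreover, that a homeomorphism which preserves the resulting seminorms on cohomology up to a bounded factor is holomorphic or antiholomorphic.
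\end{abstract}

\maketitle

\section{Introduction}

Positivity in Hochschild cohomology was introduced by Connes and Cuntz \cite{CC88}. Its link with complex geometry is explained in \cite[Section VI.2]{Co94}. On a closed oriented surface, the positive Hochschild $2$-cocycles in the fundamental class form a convex set. Each complex structure is an extreme point of this set, and is the unique minimum of a linear functional built from a metric. This has led to the expectation that holomorphic structures, commutative or not, should be represented by extremal positive cocycles in the fundamental class. Twisted positive cocycles were accordingly constructed on the quantum projective line by Khalkhali, Landi and van Suijlekom \cite{KLS11}, and on quantum projective spaces by Khalkhali and Moatadelro \cite{KM11}; a twisted variational principle for the quantum projective line is formulated in \cite{AKL26}. The commutative basis of the programme has, however, been limited to surfaces. Both \cite{KLS11} and \cite{KM11} state as an open problem the characterization of complex structures on higher-dimensional manifolds by positive Hochschild cocycles.

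In this paper we solve that problem. On a manifold of dimension $2n\ge4$ there are two difficulties which are absent for surfaces. A smooth extremal cocycle amounts to a line bundle of complex $n$-forms, and these forms need not be decomposable. If they are, they define an almost complex structure, which need not be integrable. A single further positivity condition removes both difficulties. A positive cocycle gives a seminorm on $n$-forms, and hence an \emph{energy} for each compactly supported class of degree $n$ on an open set. We call the cocycle \emph{strictly positive} if classes of non-zero energy can be found inside every open set. This is a convex condition, and we prove that complex structures are exactly the smooth extreme points of the set of strictly positive cocycles in the fundamental class. We also extend Connes' variational principle to all dimensions. This gives a second characterization, in which neither smoothness nor locality of the cocycle is assumed.

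On a Riemann surface the energy is a form of the extremal length of Ahlfors and Beurling \cite{AB50}. On a complex manifold it is closely related to the extremal volume of Pacini \cite{Pa19}. Extremal length, known up to a bounded factor, determines only a quasiconformal structure. We show that for $n\ge2$ the energy, known up to a bounded factor on the underlying \emph{topological} manifold, determines the complex structure up to conjugation.

In \S\ref{se:pos} we describe positive cocycles on a manifold and attach to each of them a local part in the same Hochschild class. In \S\ref{se:ext} we find the smooth extreme points and solve the variational problem (Theorem~\ref{th:var}). In \S\ref{se:strict} we introduce strict positivity and prove the characterization of complex structures (Theorem~\ref{th:main}); as an application, integrability passes to $L^n$-limits of complex structures of positive geometric genus. In \S\ref{se:rig} we prove the rigidity theorem for homeomorphisms (Theorem~\ref{th:rig}). In \S\ref{se:tw} we give an integrability criterion for twisted positive cocycles on noncommutative algebras.

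\section{Positive Hochschild cocycles on a manifold}\label{se:pos}

Throughout, $M$ is a closed connected oriented manifold of dimension $2n$, and $\A=C^\infty(M)$. Functions, forms and de Rham classes are complex. Almost complex structures on $M$ are smooth and induce the given orientation.

\subsection{The fundamental class}
Hochschild cochains on $\A$ are taken to be continuous and normalized. A $k$-cochain is thus a functional on the space $\Omega_u^k$ of universal forms, through $\varphi(a_0\,\dd a_1\cdots\dd a_k)=\varphi(a_0,\dots,a_k)$. It is a cocycle when $\varphi(a\omega)=\varphi(\omega a)$ for all $a\in\A$. Let $\dagger$ be the antilinear anti-automorphism of $\Omega_u^\bullet$ with $a^\dagger=a^*$ and $(\dd a)^\dagger=\dd a^*$. A $2n$-cocycle $\varphi$ is \emph{positive} \cite{CC88,Co94} if the form $\langle\omega,\eta\rangle_\varphi=\varphi(\omega\eta^\dagger)$ on $\Omega^n_u$ is positive semidefinite. Explicitly,
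\[
\langle a_0\,\dd a_1\cdots\dd a_n,\ b_0\,\dd b_1\cdots\dd b_n\rangle_\varphi=\varphi(b_0^*a_0,a_1,\dots,a_n,b_n^*,\dots,b_1^*).
\]

Let $\Alt\varphi$ be the signed average of $\varphi(a_0,\dots,a_k)$ over the permutations of $a_1,\dots,a_k$. Since $\A$ is commutative, $\Alt$ vanishes on coboundaries. By Connes' computation of the continuous Hochschild cohomology of $\A$ \cite{Co85}, two cocycles are cohomologous if and only if they have the same antisymmetrization. We normalize the fundamental cyclic cocycle as
\[
\tau(a_0,\dots,a_{2n})=\binom{2n}{n}^{-1}\ii^n\int_M a_0\,\dd a_1\wedge\dots\wedge\dd a_{2n}.
\]

\begin{defn}
We denote by $\PP$ the convex set of positive Hochschild $2n$-cocycles cohomologous to $\tau$.
\end{defn}

\subsection{Local cocycles}
We call a positive cocycle \emph{local} if $\langle\omega,\eta\rangle_\varphi$ depends only on the images of $\omega$ and $\eta$ in the space $\Omega^n(M)$ of de Rham forms. To describe these cocycles, fix a positive volume form $v$, and define a non-degenerate hermitian form $W$ on $\Lambda^nT^*_\IC M$ by
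\[
\ii^{n^2}\,\omega\wedge\bar\eta=W(\omega,\eta)\,v .
\]
Any hermitian form $Q$ on a fibre can be written as $Q(\omega,\eta)=W(R\omega,\eta)$, and we put $\tr Q=\tr R$. If $Q$ is positive semidefinite of rank $r$, then $Q=Q_{\Theta_1}+\dots+Q_{\Theta_r}$ with linearly independent $n$-covectors $\Theta_j$, where
\[
Q_\Theta(\omega,\eta)=W(\omega,\Theta)\,W(\Theta,\eta),\qquad \tr Q_\Theta=W(\Theta,\Theta).
\]
Since $W$ is indefinite, this trace can have either sign.

\begin{lma}\label{le:local}
The local positive cocycles are those given by
\begin{equation}\label{eq:dens}
\langle\omega,\eta\rangle_\varphi=\int_M Q(\omega,\eta)\,\dd\mu,
\end{equation}
with $\mu$ a finite Borel measure and $Q$ a bounded Borel field of positive semidefinite forms on $\Lambda^nT^*_\IC M$. Such a cocycle lies in $\PP$ if and only if $(\tr Q)\,\mu=v$.
\end{lma}

\begin{proof}
The functional $a\mapsto\langle a\omega,\omega\rangle_\varphi$ is non-negative on strictly positive functions, since these have smooth square roots. So it is a measure. By polarization, $\langle a\omega,\eta\rangle_\varphi=\int a\,\dd\mu_{\omega,\eta}$ with $\mu_{\omega,\eta}$ sesquilinear over $\A$. Put $\mu=\sum_i\mu_{\omega_i,\omega_i}$ for a finite set of generators $\omega_i$ of $\Omega^n(M)$. The Radon--Nikodym theorem then gives \eqref{eq:dens}.

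Conversely, the right side of \eqref{eq:dens} is the form of the Hochschild cocycle
\[
\varphi(a_0,\dots,a_{2n})=\ii^n\int_M a_0\,\frac{R(\dd a_1\wedge\dots\wedge\dd a_n)\wedge\dd a_{n+1}\wedge\dots\wedge\dd a_{2n}}{v}\,\dd\mu .
\]
Let $\alpha_1,\dots,\alpha_{2n}$ be a basis of covectors and $\pi$ a permutation. Then
\[
\sgn(\pi)\,R(\alpha_{\pi(1)}\wedge\dots\wedge\alpha_{\pi(n)})\wedge\alpha_{\pi(n+1)}\wedge\dots\wedge\alpha_{\pi(2n)}
\]
is $\alpha_1\wedge\dots\wedge\alpha_{2n}$ times the diagonal entry of $R$ indexed by $\{\pi(1),\dots,\pi(n)\}$. The average of these entries is $\binom{2n}{n}^{-1}\tr R$. Hence $\Alt\varphi=\tau$ exactly when $(\tr Q)\,\mu=v$.
\end{proof}

\begin{defn}
A positive cocycle is \emph{smooth} if it has the form \eqref{eq:dens} with $\mu=v$ and $Q$ smooth.
\end{defn}

\begin{ex}\label{ex:K}
Call a smooth line bundle $K\subset\Lambda^nT^*_\IC M$ \emph{definite} if $W$ is positive definite on it. For $0\neq\Theta\in K$, the form $Q=Q_\Theta/W(\Theta,\Theta)$ depends only on $K$ and has trace one. It defines a smooth cocycle $\varphi_K\in\PP$, for which $R$ is the $W$-orthogonal projection onto $K$. In particular $\varphi_K$ determines $K$. Since $\Theta\wedge\bar\Theta\ne0$, we have:
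\begin{equation}\label{eq:nodiv}
\text{no non-zero covector divides both $\Theta$ and $\bar\Theta$.}
\end{equation}
\end{ex}

\begin{ex}
The canonical bundle $K_J=\Lambda^{n,0}$ of an almost complex structure $J$ is definite, and $R\omega=\omega^{n,0}$. The corresponding cocycle is
\begin{equation}\label{eq:phiJ}
\varphi_J(a_0,\dots,a_{2n})=\ii^n\int_M a_0\,\del a_1\wedge\dots\wedge\del a_n\wedge\delbar a_{n+1}\wedge\dots\wedge\delbar a_{2n}.
\end{equation}
This is the classical counterpart of the twisted cocycles of \cite{KLS11,KM11}. The $(1,0)$-covectors are those which divide $K_J$, so the map $J\mapsto\varphi_J$ is injective.
\end{ex}

\subsection{The local part of a positive cocycle}
A general positive cocycle is not local: it may contain jump terms and higher derivatives. We extract a local part, in the spirit of the Beurling--Deny decomposition of a Dirichlet form \cite{BD59}.

Let $H$ be the Hilbert space obtained from $\Omega^n_u$ and $\langle\ ,\ \rangle_\varphi$, and let $[\omega]\in H$ be the image of $\omega$. Left and right multiplication are commuting $*$-representations of $\A$. They are bounded for the supremum norm, because $t^2-a^*a$ has a smooth square root for $t>\|a\|_\infty$. So the bounded Borel functions on $M\times M$ act on $H$. Let $P$ be the projection given by the indicator function $1_\Delta$ of the diagonal.

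The map $c(a_1,\dots,a_n)=[\dd a_1\cdots\dd a_n]$ is a continuous Hochschild cocycle with values in $H$, and $Pc$ takes values in the symmetric bimodule $PH$. The antisymmetrization of $Pc$ is therefore a derivation in each variable \cite[\S1.3]{Lo92}. Being continuous, it defines an $\A$-linear map $\xi:\Omega^n(M)\to H$,
\begin{equation}\label{eq:xi}
\xi(a_0\,\dd a_1\wedge\dots\wedge\dd a_n)=\frac1{n!}\sum_\pi\sgn(\pi)\,P[a_0\,\dd a_{\pi(1)}\cdots\dd a_{\pi(n)}].
\end{equation}
The \emph{local part} $\varphi^\loc$ is the local positive cocycle whose form is $\langle\xi(\omega),\xi(\eta)\rangle$.

\begin{prop}\label{pr:loc}
The map $\varphi\mapsto\varphi^\loc$ is an affine retraction of $\PP$ onto the set of its local elements.
\end{prop}

\begin{proof}
If $\varphi$ is local, then $P=1$ and $c$ is alternating, so $\varphi^\loc=\varphi$. The Hilbert bimodule of $\varphi_1+\varphi_2$ embeds diagonally in the direct sum of those of $\varphi_1$ and $\varphi_2$, compatibly with $P$. So the map is affine. It remains to show that $\Alt\varphi^\loc=\Alt\varphi$.

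For a bounded Borel function $f$ on $M\times M$, put $\varphi_f(\omega\eta^\dagger)=\langle f[\omega],[\eta]\rangle$. This is the cup product of the $H$-valued cocycle $fc$ with the $\Omega^n_u$-valued cocycle $\dd a_1\cdots\dd a_n$, for the bimodule map
\[
H\otimes_\A\Omega_u^n\to\A^*,\qquad \zeta\otimes\eta\mapsto\big(a\mapsto\langle a\zeta,[\eta^\dagger]\rangle\big).
\]
The left and right actions of a central element $x$ on Hochschild cohomology coincide. Hence $(x\otimes1-1\otimes x)fc$ is a coboundary for each $x\in\A$, and so is its cup product with a cocycle. For fixed $a_0,\dots,a_{2n}$, the measure $f\mapsto\Alt\varphi_f(a_0,\dots,a_{2n})$ is thus annihilated by all the functions $x\otimes1-1\otimes x$. It is therefore carried by the diagonal, which means that $\Alt\varphi=\Alt\varphi_{1_\Delta}$. Finally, $\varphi^\loc$ is obtained from $\varphi_{1_\Delta}$ by antisymmetrizing separately in $a_1,\dots,a_n$ and in $a_{n+1},\dots,a_{2n}$, and this does not change $\Alt$.
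\end{proof}

\section{Extreme points and the variational problem}\label{se:ext}

\subsection{Smooth extreme points}
We first determine what extremality alone gives.

\begin{prop}\label{pr:ext}
The smooth extreme points of $\PP$ are the cocycles $\varphi_K$, with $K$ a definite line bundle.
\end{prop}

\begin{proof}
Suppose that $2\varphi_K=\varphi_1+\varphi_2$ with $\varphi_1,\varphi_2\in\PP$. The form of $\varphi_1$ is dominated by that of $2\varphi_K$. So $\varphi_1$ is local, and it has a density $Q_1\le2Q$ with respect to $v$. As $Q$ has rank one, $Q_1=fQ$ almost everywhere. Taking traces gives $f=1$, so $\varphi_K$ is extreme.

Conversely, let $\varphi\in\PP$ be smooth, with density $Q$. Then $\tr Q=1$. If $Q$ has rank one everywhere, then $\varphi=\varphi_K$ for a definite $K$. Otherwise the maximal rank is some $r\ge2$. Near a point where it is attained, $Q=\sum_{j=1}^rQ_{\Theta_j}$ with smooth and pointwise independent $\Theta_j$. The functions $t_j=\tr Q_{\Theta_j}$ add up to $1$, so we may assume that $t_1\neq0$ at that point. For a small bump function $\chi$, the field
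\[
Q'=\chi\,(t_2Q_{\Theta_1}-t_1Q_{\Theta_2})
\]
is non-zero and traceless, and $Q\pm Q'\ge0$. By Lemma~\ref{le:local}, $\varphi$ is not extreme.
\end{proof}

\begin{corl}\label{co:always}
If $n\ge2$, then $\PP$ has smooth extreme points for every $M$.
\end{corl}

\begin{proof}
Choose a Riemannian metric. The positive eigenbundle of $W$ has complex rank $\frac12\binom{2n}{n}>n$. A generic section therefore has no zeros, and it spans a definite line bundle.
\end{proof}

This applies to $S^4$, which has no almost complex structure. So the description of complex structures as smooth extreme points does not extend literally beyond surfaces.

\subsection{The variational principle}
Connes' functional on a surface is $\varphi\mapsto\sum_k\varphi(\theta_k\theta_k^\dagger)$, for a family of universal $1$-forms $\theta_k$. We use its $n$-th power, formed with the left $\A$-multilinear product
\[
(a_1\dd b_1)\star\dots\star(a_n\dd b_n)=a_1\cdots a_n\,\dd b_1\cdots\dd b_n\in\Omega_u^n .
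\]

\begin{defn}\label{de:metric}
A \emph{metric} on $\A$ is a sequence $\theta=(\theta_k)$ in $\Omega^1_u$ with the following properties.
\begin{enumerate}
\item The left module generated by the $\theta_k$ contains $\dd x$ for all $x$ in a dense subspace of $\A$.
\item The series $G(X,Y)=\sum_k\theta_k(X)\overline{\theta_k(Y)}$ converges in the $C^\infty$ topology to a hermitian form on $T_\IC M$.
\item Writing $G=g+\ii\kappa$ on real vectors, the real $2$-form $\kappa$ satisfies $\kappa^n>0$.
\end{enumerate}
The \emph{action} of $\theta$ is the affine functional $S_\theta:\PP\to[0,\infty]$,
\[
S_\theta(\varphi)=\sum_{k_1,\dots,k_n}\|\theta_{k_1}\star\dots\star\theta_{k_n}\|_\varphi^2 .
\]
A \emph{ground state} is an element of $\PP$ which minimizes the action of some metric.
\end{defn}

By (1), $G$ is positive definite, so $g$ is a Riemannian metric. Write $\kappa=g(B\,\cdot\,,\cdot)$. As usual in symplectic geometry, the polar decomposition $B=J_\theta|B|$ defines an almost complex structure $J_\theta$ compatible with $\kappa$.

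\begin{thm}\label{th:var}
For every metric $\theta$, the action $S_\theta$ attains its minimum on $\PP$ at exactly one point, namely $\varphi_{J_\theta}$. Every almost complex structure on $M$ is of the form $J_\theta$.
\end{thm}

\begin{proof}
We first reduce to local cocycles. Let $S_\theta(\varphi)<\infty$. Then $S_\theta(\varphi)$ is the squared norm of the family $[\theta_{k_1}\star\dots\star\theta_{k_n}]$ in $\ell^2(\mathbb N^n,H)$. Applying $P$ and antisymmetrizing the indices is an orthogonal projection of this space. By \eqref{eq:xi} it takes our family to $\xi(\theta_{k_1}\wedge\dots\wedge\theta_{k_n})$. Hence
\[
S_\theta(\varphi)\ge S_\theta(\varphi^\loc),
\]
with equality only if the two families coincide. In that case, multilinearity and (1) give $c(x_1,\dots,x_n)=\xi(\dd x_1\wedge\dots\wedge\dd x_n)$ for $x_i$ in a dense subspace. By continuity this holds on all of $\A$, and $\varphi=\varphi^\loc$.

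For local cocycles the problem is pointwise. Take $v=\vol_g$. At a given point choose an orthonormal coframe with $\kappa=\sum_j\lambda_j\,\dd x_j\wedge\dd y_j$ and $\lambda_j>0$. By (3) it is positively oriented. The covectors $\zeta_j=(\dd x_j+\ii\,\dd y_j)/\sqrt2$ are of type $(1,0)$ for $J_\theta$, and
\[
G=\sum_j(1-\lambda_j)\,\zeta_j\otimes\bar\zeta_j+\sum_j(1+\lambda_j)\,\bar\zeta_j\otimes\zeta_j .
\]
In particular $\lambda_j<1$. Give $\zeta_j$ the weight $1-\lambda_j$ and $\bar\zeta_j$ the weight $1+\lambda_j$. For a set $I$ of $n$ of these $2n$ covectors, let $e_I$ be their wedge product and $w_I$ the product of their weights. The smallest $w_I$ is $w=\prod_j(1-\lambda_j)$, and it occurs only for $I_0=\{\zeta_1,\dots,\zeta_n\}$.

The matrix of $W$ in the basis $(e_I)$ has one entry of modulus one in each row and column, and no other non-zero entries. It is therefore unitary, and $\sum_I|W(e_I,\Theta)|^2\ge W(\Theta,\Theta)$ for every $n$-covector $\Theta$. The left side below depends on $\theta$ only through $G$, so
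\[
\sum_{k_1,\dots,k_n}|W(\theta_{k_1}\wedge\dots\wedge\theta_{k_n},\Theta)|^2=n!\sum_Iw_I\,|W(e_I,\Theta)|^2\ \ge\ n!\,w\,\tr Q_\Theta .
\]
Equality holds exactly when $W(e_I,\Theta)=0$ for $I\ne I_0$, that is, when $\Theta\in K_{J_\theta}$.

Now let $\varphi\in\PP$ be local, and write its density at each point as a sum of forms $Q_\Theta$. Lemma~\ref{le:local} gives
\[
S_\theta(\varphi)\ \ge\ n!\int_M w\,\tr Q\,\dd\mu=n!\int_M\prod_j(1-\lambda_j)\,\vol_g .
\]
Equality holds exactly when $Q$ is $\mu$-almost everywhere a multiple of the density of $\varphi_{J_\theta}$. By the trace condition, this means that $\varphi=\varphi_{J_\theta}$.

Finally, let $J$ be given. Choose a $J$-invariant Riemannian metric $g$, and put $\kappa=\frac12g(J\,\cdot\,,\cdot)$. Then $G=g+\ii\kappa$ is positive definite. Choose functions $x_k$ with dense span in $\A$. If $\epsilon_k>0$ are small enough, the series $\sum\epsilon_k^2\,\dd x_k\otimes\dd\bar x_k$ converges smoothly and its difference from $G$ is still positive definite. By a partition of unity, this difference is a finite sum $\sum\eta_l\otimes\bar\eta_l$. The forms $\epsilon_k\dd x_k$, together with lifts of the $\eta_l$ to $\Omega^1_u$, make up a metric $\theta$ with $J_\theta=J$.
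\end{proof}

\section{Strict positivity and integrability}\label{se:strict}

\subsection{The energy of a cohomology class}
An open set $U\subset M$ corresponds to the ideal $C_c^\infty(U)$ of $\A$. The differential ideal which it generates in $\Omega^\bullet(M)$ has cohomology $H^\bullet_c(U)$. A positive cocycle induces a quotient seminorm on this cohomology in the middle degree.

\begin{defn}\label{de:strict}
Let $\varphi\in\PP$. The \emph{energy} of a class $\gamma\in H^n_c(U)$ is
\[
E_\varphi(\gamma)=\inf\{\langle\omega,\omega\rangle_{\varphi^\loc}:\ \omega\in\Omega_c^n(U)\text{ closed},\ \omega\text{ represents }\gamma\}.
\]
We say that $\varphi$ is \emph{strictly positive} if every non-empty open subset of $M$ contains an open set $U$ such that $E_\varphi$ is not identically zero on $H^n_c(U)$. The set of strictly positive elements of $\PP$ is denoted by $\Ps$.
\end{defn}

By Proposition~\ref{pr:loc}, if $\varphi\in\Ps$, $\psi\in\PP$ and $0<t\le1$, then $t\varphi+(1-t)\psi\in\Ps$. In particular $\Ps$ is convex. Moreover, if $\varphi\in\Ps$ and $\varphi\pm\chi\in\PP$, then $\varphi\pm\frac12\chi\in\Ps$. Therefore
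\begin{equation}\label{eq:extPs}
\text{the extreme points of $\Ps$ are the extreme points of $\PP$ which lie in $\Ps$.}
\end{equation}

For a section $\Theta$ of a definite line bundle $K$ over $U$, write $|\Theta|^2=\ii^{n^2}\Theta\wedge\bar\Theta$ and $\|\Theta\|^2=\int_U|\Theta|^2$. Let $\B_K(U)\subset L^2(U,K)$ be the space of sections which are closed in the sense of distributions. For a complex structure, it is the Bergman space of square integrable holomorphic $n$-forms.

\begin{lma}\label{le:dual}
The elements of $\B_K(U)$ are smooth, and
\begin{equation}\label{eq:dual}
E_{\varphi_K}(\gamma)=\sup\Big\{\Big|\int_U\gamma\wedge\bar\Theta\Big|^2:\ \Theta\in\B_K(U),\ \|\Theta\|\le1\Big\}.
\end{equation}
\end{lma}

\begin{proof}
By \eqref{eq:nodiv}, no non-zero real covector divides a non-zero element of $K$. So $\dd$ has injective symbol on sections of $K$, and elliptic regularity gives the first claim. With $R$ as in Example~\ref{ex:K}, the scalar product of $R\omega$ with $\Theta\in L^2(U,K)$ is $\ii^{n^2}\int\omega\wedge\bar\Theta$. Thus $\B_K(U)$ is the orthogonal complement of $R\,\dd\Omega_c^{n-1}(U)$. If $\omega$ represents $\gamma$, the energy is the squared distance from $R\omega$ to $R\,\dd\Omega_c^{n-1}(U)$. This is the squared norm of the projection of $R\omega$ onto $\B_K(U)$.
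\end{proof}

\begin{ex}\label{ex:torus}
Let $D\subset\IR^n$ be a bounded open box and let
\[
U=\{z\in\IC^n:(\log|z_1|,\dots,\log|z_n|)\in D\}.
\]
Let $\gamma$ be the Poincar\'e dual of a torus $\{|z_j|=r_j\}\subset U$. The Laurent monomials give an orthogonal basis of the Bergman space. The only one with a non-zero period is $\bigwedge_j\dd z_j/z_j$, which has period $(2\pi\ii)^n$ and squared norm $(4\pi)^n\vol(D)$. Hence
\[
E(\gamma)=\pi^n/\vol(D)>0 .
\]
Up to a factor $2^n$, this is the extremal length of an annulus when $n=1$, and the extremal volume computed in \cite[\S5]{Pa19} in general. Every open subset of a complex manifold contains a copy of $U$. So $\varphi_J$ is strictly positive whenever $J$ is a complex structure.
\end{ex}

\subsection{The characterization of complex structures}

\begin{thm}\label{th:main}
For a positive Hochschild $2n$-cocycle $\varphi$ in the fundamental class of $M$, the following are equivalent:
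\begin{enumerate}
\item[(a)] $\varphi=\varphi_J$ for a complex structure $J$ on $M$, which is then unique;
\item[(b)] $\varphi$ is a smooth extreme point of $\Ps$;
\item[(c)] $\varphi$ is a strictly positive ground state.
\end{enumerate}
The complex manifold $(M,J)$ admits a K\"ahler metric if and only if $\varphi$ is the ground state of a metric with $\dd\kappa=0$.
\end{thm}

It is classical that a closed \emph{decomposable} $n$-form with $\Theta\wedge\bar\Theta\ne0$ defines a complex structure; see for instance \cite{Hi00}. The following lemma, on which the proof rests, shows that non-zero periods on small open sets force decomposability as well.

\begin{lma}\label{le:res}
Let $K$ be a definite line bundle such that $\varphi_K$ is strictly positive. Then $K$ is the canonical bundle of a complex structure.
\end{lma}

\begin{proof}
Let $V$ be a non-empty open set. We shall replace it several times by a non-empty open subset. By strict positivity and Lemma~\ref{le:dual}, we may assume that $K$ has a closed section $\Theta$ on $V$ without zeros. Call a smooth function $f$ on an open subset of $V$ \emph{admissible} if $\dd f\wedge\Theta=0$. The closed local sections of $K$ are the forms $f\Theta$ with $f$ admissible.

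Let $s\ge0$ be the largest number of admissible functions whose differentials are independent at some point of $V$. These differentials divide $\Theta$, so $s\le n$. Shrink $V$ so that such functions $z_1,\dots,z_s$ are defined on $V$, with $\dd z:=\dd z_1\wedge\dots\wedge\dd z_s$ nowhere zero. (If $s=0$, then $\dd z=1$.) By maximality of $s$,
\begin{equation}\label{eq:adm}
\dd f\wedge\dd z=0\qquad\text{for every admissible $f$ on every open subset of $V$.}
\end{equation}
By \eqref{eq:nodiv}, the $2s$ covectors $\dd z_j,\dd\bar z_j$ are independent. After shrinking $V$, we can complete $z$ to a coordinate system $(z,t)\in\IC^s\times\IR^{2n-2s}$. Then $\Theta=\dd z\wedge\eta$, where $\eta$ has degree $n-s$ and involves only the $\dd\bar z_j$ and the $\dd t_k$. The equation $\dd\Theta=0$ reads $(\delbar_z+\dd_t)\eta=0$.

Suppose that $s<n$. The complex $\delbar_z+\dd_t$ is locally exact in positive degrees: the radial homotopy in $t$ reduces this to the Dolbeault lemma in $z$. Shrinking $V$ once more, we get $\eta=(\delbar_z+\dd_t)\beta$, and so $\Theta=\dd z\wedge\dd\beta$. If $U\subset V$ is any open set and $f$ is admissible on $U$, then \eqref{eq:adm} gives
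\[
f\Theta=(-1)^s\,\dd(f\,\dd z\wedge\beta).
\]
Thus every element of $\B_K(U)$ is exact. By \eqref{eq:dual}, the energy vanishes on $H_c^n(U)$ for every $U\subset V$, contrary to strict positivity.

Hence $s=n$. As the original $V$ was arbitrary, on a dense open subset of $M$ the bundle $K$ is locally spanned by a form $\dd z_1\wedge\dots\wedge\dd z_n$. Decomposability is a closed condition, so $K$ is decomposable everywhere. The covectors dividing $K$ form a smooth bundle of rank $n$, which is transverse to its conjugate by \eqref{eq:nodiv}. They are the $(1,0)$-covectors of an almost complex structure $J$ with $K_J=K$. It induces the orientation because $K$ is definite. Its Nijenhuis tensor vanishes on a dense set, hence everywhere. By the Newlander--Nirenberg theorem \cite{NN57}, $J$ is a complex structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (a). Then $\varphi$ is strictly positive by Example~\ref{ex:torus}, a smooth extreme point by Proposition~\ref{pr:ext}, and a ground state by Theorem~\ref{th:var}. So (b) and (c) hold.

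Assume (b) or (c). Then $\varphi=\varphi_K$ for a definite line bundle $K$. This follows from \eqref{eq:extPs} and Proposition~\ref{pr:ext} in the first case, and from Theorem~\ref{th:var} in the second. Lemma~\ref{le:res} gives (a).

If $J=J_\theta$ and $\dd\kappa=0$, then $\kappa$ is a K\"ahler form. Conversely, if $g$ is a K\"ahler metric, then the metric $\theta$ constructed at the end of the proof of Theorem~\ref{th:var} has $\dd\kappa=0$.
\end{proof}

\begin{rema}
Condition (b) has three parts: smoothness, extremality and strict positivity. For $n\ge2$, any two of them can be satisfied on every $M$.

Smooth extreme points of $\PP$ exist by Corollary~\ref{co:always}. A smooth positive definite density of trace one gives a smooth element of $\Ps$, because it locally dominates a multiple of the density of a flat complex structure. Finally, triangulate $M$ smoothly and put a flat complex structure on each open $2n$-simplex. The resulting bounded density of rank one gives an element of $\Ps$, which is extreme by the first paragraph of the proof of Proposition~\ref{pr:ext}.

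For $n=1$, every definite line bundle comes from a complex structure. Strict positivity of smooth extreme points is then automatic, and we recover the description in \cite[Section VI.2]{Co94}.
\end{rema}

\subsection{A single class of positive energy}
For ground states, it is enough to test one class on each member of a finite cover by connected open sets.

\begin{prop}\label{pr:one}
Let $J$ be an almost complex structure and $U\subset M$ a connected open set. If $E_{\varphi_J}(\gamma)>0$ for some $\gamma\in H^n_c(U)$, then $J$ is integrable on $U$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:dual} there is a smooth closed $(n,0)$-form $\Theta\not\equiv0$ on $U$. Its coefficient $f$ in a local frame satisfies $\delbar f=f\alpha$, with $\alpha$ smooth. Applying $\delbar^*$ for a hermitian metric gives $|\Delta f|\le C(|f|+|\dd f|)$ locally. By Aronszajn's unique continuation theorem \cite{Ar57}, a solution of this inequality on a connected set which vanishes on an open subset is zero. So $\Theta\neq0$ on a dense subset of $U$.

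For a $(1,0)$-form $\eta$ we have $\eta\wedge\Theta=0$, and hence $\dd\eta\wedge\Theta=0$. Thus $(\dd\eta)^{0,2}=0$ on a dense subset of $U$, and so on $U$.
\end{proof}

A lower bound for the energy of a class is a family of linear inequalities on $\varphi$. It therefore survives very weak limits.

\begin{corl}
Let $J_k$ be complex structures on $M$, each having a non-zero holomorphic $n$-form. Let $J$ be an almost complex structure such that $\varphi_{J_k}\to\varphi_J$ pointwise; this holds, for instance, if $J_k\to J$ in $L^n$. Then $J$ is integrable.
\end{corl}

\begin{proof}
In \eqref{eq:phiJ} one may replace each $\delbar$ by $\dd$. So the integrand is a polynomial of degree $n$ in $J$, and $L^n$-convergence implies convergence of the cocycles.

Let $\Theta_k$ be a $J_k$-holomorphic $n$-form of norm one. For every closed $n$-form $\omega$,
\[
\Big|\int_M\omega\wedge\bar\Theta_k\Big|^2\le\langle\omega,\omega\rangle_{\varphi_{J_k}} .
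\]
By Poincar\'e duality, the classes of the $\Theta_k$ are bounded in $H^n(M)$. A subsequence converges to a class $\gamma$ with $\ii^{n^2}\int\gamma\wedge\bar\gamma=1$. If $\omega$ represents $\gamma$, the inequality becomes $1\le\langle\omega,\omega\rangle_{\varphi_J}$ in the limit. So $E_{\varphi_J}(\gamma)\ge1$, and Proposition~\ref{pr:one} applies with $U=M$.
\end{proof}

\section{Topological rigidity of the energy}\label{se:rig}

The groups on which the energy is defined depend only on the topology of $M$, that is, on the $C^*$-algebra $C(M)$. We now show that the energy determines the complex structure even when the smooth structure is forgotten.

Let $X$ be a complex manifold of dimension $n$, not necessarily compact, and let $U\subset X$ be open. By Poincar\'e duality and \eqref{eq:dual}, the energy of a class $\gamma\in H_n(U,\IZ)$ is
\[
E_X(\gamma)=\sup\Big\{\Big|\int_\gamma\Theta\Big|^2:\ \Theta\text{ a holomorphic $n$-form on }U,\ \int_U|\Theta|^2\le1\Big\}.
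\]

\begin{thm}\label{th:rig}
Let $h:X\to Y$ be a homeomorphism between connected complex manifolds of dimension $n\ge2$. Suppose there is a constant $C>0$ such that
\begin{equation}\label{eq:qc}
E_X(\gamma)\le C\,E_Y(h_*\gamma)
\end{equation}
for all open sets $U\subset X$ and all $\gamma\in H_n(U,\IZ)$, where $h_*\gamma\in H_n(hU,\IZ)$. Then $h$ is biholomorphic or anti-biholomorphic.
\end{thm}

For $n=1$ every quasiconformal map satisfies \eqref{eq:qc}, so the restriction on $n$ is necessary. The proof needs three lemmas. The hypothesis passes to open subsets and the conclusion is local, so we assume from now on that $X$ and $Y$ are bounded domains in $\IC^n$. We write $g=h^{-1}$.

\subsection{Weighted energies}
When $n\ge2$, removing small cubes from a domain does not change its holomorphic forms, but it does change their norms. This lets us insert an arbitrary weight in \eqref{eq:qc}, with a constant independent of the weight.

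\begin{lma}\label{le:weight}
Let $U\subset X$ be a connected open set, $\gamma\in H_n(U,\IZ)$, and $\rho:U\to(0,\infty)$ a bounded continuous function. Let $\Theta$ be a square integrable holomorphic $n$-form on $U$ with $\int_\gamma\Theta\neq0$. Then there is a holomorphic $n$-form $\Theta'$ on $hU$ such that
\[
\int_{hU}(\rho\circ g)\,|\Theta'|^2\le1,\qquad
\Big|\int_{h_*\gamma}\Theta'\Big|^2\ \ge\ b:=\frac{\big|\int_\gamma\Theta\big|^2}{2C\int_U\rho\,|\Theta|^2}.
\]
\end{lma}

\begin{proof}
By homogeneity we may assume that $\rho<1$. Let $\lambda$ be Lebesgue measure and put $\nu(S)=\lambda(hS)$ for Borel sets $S\subset U$. We do not assume that $\nu$ is absolutely continuous. Choose a finite union $L$ of half-open dyadic cubes, with $\bar L\subset U$, such that
\begin{equation}\label{eq:L}
\int_{U\setminus L}|\Theta|^2<\int_U\rho\,|\Theta|^2 .
\end{equation}

For large $m$, partition $L$ into half-open dyadic cubes of side $2^{-m}$. Divide each of them, with centre $x$ say, into $N=m^{2n}$ congruent half-open cubes, and select the $\lfloor(1-\rho(x))N\rfloor$ of these which have the smallest $\nu$-measure. The selected cubes carry at most the fraction $1-\rho(x)$ of the $\nu$-measure of the cube that was divided. Replace each selected cube by the concentric closed cube whose side is smaller by the factor $1-1/m$. Let $Z_m$ be the union of all these pairwise disjoint closed cubes. By uniform continuity on $\bar L$, for every continuous $f\ge0$ on $U$,
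\begin{equation}\label{eq:cubes}
\lim_m\int_{Z_m}f\,\dd\lambda=\int_L(1-\rho)f\,\dd\lambda,\qquad
\limsup_m\int_{Z_m}f\,\dd\nu\le\int_L(1-\rho)f\,\dd\nu .
\end{equation}

The open set $U_m=U\setminus Z_m$ is connected, and $H_n(U,U_m)=0$ by excision. So $\gamma$ is the image of a class $\gamma_m\in H_n(U_m,\IZ)$. By \eqref{eq:L} and \eqref{eq:cubes}, $\int_{U_m}|\Theta|^2<2\int_U\rho|\Theta|^2$ for large $m$. Then $E_X(\gamma_m)>Cb$, and so $E_Y(h_*\gamma_m)>b$. There is therefore a holomorphic $n$-form $\Theta'_m$ on $hU_m$ with
\[
\int_{hU_m}|\Theta'_m|^2\le1,\qquad\Big|\int_{h_*\gamma_m}\Theta'_m\Big|^2\ge b .
\]

The set $hZ_m$ is compact, and its complement in the domain $hU\subset\IC^n$ is connected. As $n\ge2$, Hartogs' theorem \cite[Theorem~2.3.2]{Ho90} extends $\Theta'_m$ holomorphically to $hU$. The period above is then the period of the extension over $h_*\gamma$. The forms $\Theta_m'$ are bounded in $L^2(hU\setminus h\bar L)$, so they are locally uniformly bounded there. By the maximum principle they are locally uniformly bounded on $hU$. A subsequence converges locally uniformly to a form $\Theta'$ with $|\int_{h_*\gamma}\Theta'|^2\ge b$.

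Let $L'$ be compact, with $L\subset L'\subset U$. We have $\int_{hL'}|\Theta'_m|^2-\int_{hZ_m}|\Theta'_m|^2\le1$. By the second part of \eqref{eq:cubes}, in the limit
\[
\int_{hL'}(\rho\circ g)\,|\Theta'|^2\le\int_{hL'}|\Theta'|^2-\int_{hL}(1-\rho\circ g)\,|\Theta'|^2\le1 .
\]
Letting $L'$ exhaust $U$ completes the proof.
\end{proof}

\subsection{A mean value property}
We apply the lemma with exponential weights, against which the constant $C$ is negligible. Put
\[
U_0=\Big\{z\in\IC^n:\ \tfrac12<|1+z_j|<2\ \text{ for all }j\Big\},\qquad F(z)=\sum_{j=1}^n\frac{z_j^2}{1+z_j}.
\]

\begin{lma}\label{le:submean}
Suppose that $\bar U_0\subset X$, and put $y=h(0)$ and $u=\Re F\circ g$. If $a\in\IC^n$ and the disc $\{y+\zeta a:|\zeta|\le1\}$ lies in $hU_0$, then
\[
\int_0^{2\pi}u(y+e^{\ii t}a)\,\dd t\ge0 .
\]
\end{lma}

\begin{proof}
Let $T\subset U_0$ be the torus $1+z_j=e^{\ii t_j}$. On it, $F=\sum_j(2\cos t_j-2)$. So $u\le0$ on $hT$, with equality only at $y$. Consider
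\[
\Theta_k=e^{kF}\bigwedge_j\frac{\dd z_j}{1+z_j},\qquad\rho_k=e^{-2k\Re F},\qquad k\ge1 .
\]
The integral $\int_{U_0}\rho_k|\Theta_k|^2$ does not depend on $k$. Since $2\cos t-2\ge-t^2$, we have $|\int_T\Theta_k|\ge c_1k^{-n/2}$ with $c_1>0$. Lemma~\ref{le:weight} gives holomorphic functions $f_k$ on $hU_0$ and a constant $c_2>0$ such that
\begin{equation}\label{eq:fk}
\int_{hU_0}|f_k|^2e^{-2ku}\,\dd\lambda\le1,\qquad\Big|\int_{h_*[T]}f_k\,\dd w_1\wedge\dots\wedge\dd w_n\Big|\ge c_2k^{-n/2}.
\end{equation}

Put $v_k=\frac1k\log|f_k|$. The first inequality, the sub-mean value property of $|f_k|^2$ on small balls, and the continuity of $u$ give
\begin{equation}\label{eq:vk}
v_k\le u+o(1)\qquad\text{uniformly on compact subsets of }hU_0 .
\end{equation}
Every neighbourhood of $hT$ contains a piecewise smooth cycle in the class $h_*[T]$. By the second inequality in \eqref{eq:fk}, the maximum of $v_k$ on any fixed such cycle has lower limit $\ge0$. A diagonal argument gives, along a subsequence, points $y_k$ with $\operatorname{dist}(y_k,hT)\to0$ and $\liminf v_k(y_k)\ge0$. By \eqref{eq:vk}, every limit point of $(y_k)$ is a point of $hT$ at which $u\ge0$. Hence $y_k\to y$.

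Since $v_k$ is plurisubharmonic, for large $k$ we have
\[
v_k(y_k)\le\frac1{2\pi}\int_0^{2\pi}v_k(y_k+e^{\ii t}a)\,\dd t\le\frac1{2\pi}\int_0^{2\pi}u(y_k+e^{\ii t}a)\,\dd t+o(1).
\]
The claim follows in the limit.
\end{proof}

The last lemma supplies the regularity which we have not assumed.

\begin{lma}\label{le:reg}
Let $f$ be a continuous complex function on an open set $D\subset\IC$ such that
\begin{equation}\label{eq:sq}
\int_0^{2\pi}\big(f(\zeta+re^{\ii t})-f(\zeta)\big)^2\,\dd t=0
\end{equation}
for every closed disc in $D$, with centre $\zeta$ and radius $r$. Then $f$ is harmonic, and $f_\zeta\,f_{\bar\zeta}=0$.
\end{lma}

\begin{proof}
Let $O\subset D$ be the largest open set on which $f$ is smooth. On $O$, dividing \eqref{eq:sq} by $r^2$ and letting $r\to0$ gives $f_\zeta f_{\bar\zeta}=0$. So $f_{\zeta\bar\zeta}$ vanishes on $\{f_\zeta\ne0\}$, and it also vanishes on the interior of $\{f_\zeta=0\}$. The union of these sets is dense in $O$. Hence $f$ is harmonic on $O$.

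Let $\chi_r$ be a standard radial mollifier of radius $r$, and put $m_r=f*\chi_r$. Averaging \eqref{eq:sq} over the radii gives $f^2*\chi_r-2fm_r+f^2=0$, that is,
\[
(f-m_r)^2=m_r^2-f^2*\chi_r .
\]
The right side is smooth. So the continuous function $f$ is smooth near every point at which $f\ne m_r$. Thus at every $\zeta\in D$, whether in $O$ or not, $f(\zeta)=m_r(\zeta)$ for all small $r$. Continuous real functions with this local mean value property obey the maximum principle. Comparison with Poisson integrals shows that $f$ is harmonic, and so $O=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rig}]
Fix $y_0\in Y$. After a dilation of $X$, we can choose a ball $V\subset Y$ centred at $y_0$ such that $gV$ has diameter less than $\frac12$, and $X$ contains the closed polydisc of radius $3$ about each point of $gV$.

Take a closed affine disc $\{y+\zeta a:|\zeta|\le1\}\subset V$. Let $\sigma$ be the image of the normalized arc length on its boundary under the map $g-g(y)$. The domain $U_0$ contains the open polydisc of radius $\frac12$ about $0$, and lies in the one of radius $3$. So Lemma~\ref{le:submean} applies in the coordinates $s_j(z_j-g_j(y))$ on $X$, for any $s_j\in\IC$ of modulus one. It shows that
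\[
\Phi(s)=\int F(s_1z_1,\dots,s_nz_n)\,\dd\sigma(z)
\]
has non-negative real part on the torus $|s_1|=\dots=|s_n|=1$. But $\Phi$ is holomorphic near the closed unit polydisc, and $\Phi(0)=0$. So $\Re\Phi$ has mean zero on the torus, and therefore vanishes there. It follows that $\Phi\equiv0$. The coefficient of $s_j^2$ gives
\[
\int_0^{2\pi}\big(g_j(y+e^{\ii t}a)-g_j(y)\big)^2\,\dd t=0 .
\]

By Lemma~\ref{le:reg}, each $g_j$ is harmonic on each complex line in $V$. So $g$ is pluriharmonic, and in particular real analytic. The same argument applies after any linear change of coordinates on $X$. The second conclusion of Lemma~\ref{le:reg} then gives
\[
\ell\big(\del g_{y_0}(a)\big)\cdot\ell\big(\delbar g_{y_0}(a)\big)=0
\]
for all $a\in\IC^n$ and all linear functionals $\ell$, where $\del g$ and $\delbar g$ are the linear and antilinear parts of the derivative. Both factors are polynomials in the real coordinates of $(\ell,a)$, so one of them is identically zero.

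Thus at each point of $Y$ either $\del g=0$ or $\delbar g=0$. One of these two closed sets has an interior point. Since $g$ is real analytic and $Y$ is connected, it is all of $Y$. So $g$ is a holomorphic or antiholomorphic bijection, and the same is true of $h$.
\end{proof}

\section{Twisted positive cocycles}\label{se:tw}

The energy makes sense for any differential calculus, and Proposition~\ref{pr:one} has a noncommutative counterpart. Let $\A$ now be a unital $*$-algebra, with a differential $*$-calculus $(\Omega^\bullet,\dd)$ generated by $\A$ and $\dd\A$. Suppose given an almost complex structure \cite{BS13}, that is, an algebra bigrading $\Omega^k=\bigoplus_{p+q=k}\Omega^{p,q}$ with $(\Omega^{p,q})^*=\Omega^{q,p}$. Let $n\ge2$, and assume that no non-zero $\beta\in\Omega^{2,0}$ satisfies $\beta\,\Omega^{n-2,0}=0$.

A Hochschild $2n$-cocycle $\varphi$, twisted by an automorphism $\sigma$, is \emph{twisted positive} \cite{KLS11} if the form $\varphi(\sigma(b_0^*)a_0,a_1,\dots,a_n,b_n^*,\dots,b_1^*)$ is positive semidefinite. We say that $\varphi$ \emph{represents} the bigrading if this form descends to $\Omega^n$ and has null space $\bigoplus_{q\ge1}\Omega^{n-q,q}$. We then call $\varphi$ \emph{irreducible} if every non-zero sub-bimodule of $\Omega^{n,0}$ is dense for this form. This holds, for instance, if $\A$ is simple and $\Omega^{n,0}$ is an invertible bimodule. The energy of a class in $H^n(\Omega^\bullet,\dd)$ is again the infimum of the squared norms of its representatives.

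\begin{prop}\label{pr:tw}
Let $\varphi$ be an irreducible twisted positive cocycle representing the bigrading. If some class in $H^n(\Omega^\bullet,\dd)$ has non-zero energy, then $\dd=\del+\delbar$. That is, the bigrading is a complex structure in the sense of \cite{KLS11}.
\end{prop}

\begin{proof}
The calculus is generated in degrees $0$ and $1$. So $\dd$ is a sum of graded derivations $N,\del,\delbar,\bar N$, of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. The first one vanishes on each $\Omega^{p,0}$, and in particular is a bimodule map. Hence $N(\Omega^{n-2,1})$ is a sub-bimodule of $\Omega^{n,0}$, and its elements are exact modulo the null space. If it were non-zero it would be dense, and all energies would vanish.

Therefore $N(\theta)\,\eta=N(\theta\eta)=0$ for all $\theta\in\Omega^{0,1}$ and $\eta\in\Omega^{n-2,0}$. It follows that $N$ vanishes on $\Omega^{0,1}$, and hence everywhere. Applying the involution gives $\bar N=0$.
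\end{proof}

\section{Final remarks}

On a manifold, positivity in Hochschild cohomology accounts for complex structures in every dimension. Extremality produces a line bundle of middle-degree forms. The variational principle selects the canonical bundles of almost complex structures, and strict positivity selects those of complex structures. In complex dimension at least two, the energies alone then determine the complex manifold up to conjugation.

The noncommutative theory is less complete. Proposition~\ref{pr:tw} assumes the bigrading, and it gives only a sufficient condition: already on $\IC\mathrm{P}^n$ no global class has non-zero energy, which is why Definition~\ref{de:strict} uses open sets. Quantum projective spaces have few ideals. An analogue of Theorem~\ref{th:main} for them would need another way of localizing cohomology classes, and we leave this open.

\begin{thebibliography}{99}

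\bibitem{AB50} L.~Ahlfors and A.~Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.

\bibitem{Ar57} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{AKL26} P.~Aschieri, M.~Khalkhali and G.~Landi, \emph{Holomorphic vector bundles on the quantum projective line}, arXiv:2611.23105.

\bibitem{BS13} E.~Beggs and S.~P.~Smith, \emph{Non-commutative complex differential geometry}, J. Geom. Phys. \textbf{72} (2013), 7--33.

\bibitem{BD59} A.~Beurling and J.~Deny, \emph{Dirichlet spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 208--215.

\bibitem{Co85} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985), 41--144.

\bibitem{Co94} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

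\bibitem{CC88} A.~Connes and J.~Cuntz, \emph{Quasi homomorphismes, cohomologie cyclique et positivit\'e}, Comm. Math. Phys. \textbf{114} (1988), 515--526.

\bibitem{Hi00} N.~Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. \textbf{55} (2000), 547--576.

\bibitem{Ho90} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KLS11} M.~Khalkhali, G.~Landi and W.~D.~van Suijlekom, \emph{Holomorphic structures on the quantum projective line}, Int. Math. Res. Not. (2011), 851--884; arXiv:0907.0154.

\bibitem{KM11} M.~Khalkhali and A.~Moatadelro, \emph{Noncommutative complex geometry of the quantum projective space}, J. Geom. Phys. \textbf{61} (2011), 2436--2452; arXiv:1105.0456.

\bibitem{Lo92} J.-L.~Loday, \emph{Cyclic Homology}, Springer, 1992.

\bibitem{NN57} A.~Newlander and L.~Nirenberg, \emph{Complex analytic coordinates in almost complex manifolds}, Ann. of Math. \textbf{65} (1957), 391--404.

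\bibitem{Pa19} T.~Pacini, \emph{Extremal length in higher dimensions and complex systolic inequalities}, arXiv:1904.07807.

\end{thebibliography}

\end{document}
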